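\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
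\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Strong and heterotic $\rmG_2T$-structures on manifolds with holonomy $\rmG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every asymptotically conical $\rmG_2$-manifold with link $\Sigma$ carries a family of complete strong $\rmG_2T$-structures of dimension $\frac12 b_3(\Sigma)$, parametrised by the cohomology class of the torsion at infinity. When this class is non-zero the characteristic connection has holonomy $\rmG_2$ and is not Ricci flat. Conversely, a solution of this type whose class vanishes is torsion free. This gives complete examples on the Bryant--Salamon spinor bundle of $S^3$, and on infinitely many other simply connected manifolds, answering questions of Fino and Fowdar. The same method solves the heterotic $\rmG_2$ system on a compact $\rmG_2$-manifold, for small string scale, starting from any rigid instanton that satisfies the anomaly condition in cohomology. On one of Joyce's manifolds we obtain Minkowski solutions with non-zero torsion and characteristic holonomy $\rmG_2$.
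\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetry of the heterotic string on a $7$-manifold leads to a $\rmG_2$-structure $\vp$ which is parallel for a connection $\nabla^T$ with totally skew-symmetric torsion $T_\vp$. By \cite{FI} such a connection exists precisely when $d*_\vp\vp=\theta\w*_\vp\vp$ for a $1$-form $\theta$, the Lee form. One then calls $\vp$ a $\rmG_2T$-structure. The heterotic $\rmG_2$ system prescribes $dT_\vp$ as a multiple $\alpha'$ of a Chern--Weil form of a $\rmG_2$-instanton. Its limit $dT_\vp=0$ defines the \emph{strong} $\rmG_2T$-structures, which are the seven-dimensional counterpart of SKT metrics. Torsion free $\rmG_2$-structures are the basic solutions, and this paper is about deforming them to solutions with torsion.

For the strong condition, Fino and Fowdar constructed local examples with non-zero characteristic Ricci tensor in \cite{FF1}. They left open the existence of complete ones on the Bryant--Salamon manifold $S^3\times\R^4$. In \cite{FF2} they found two complete examples on $\R\times S^3\times S^3$, each with a cylindrical end, and asked for complete cohomogeneity one solutions with a singular orbit. The six-dimensional solutions of \cite{ALL,PR} give further examples after taking the product with a circle, but their characteristic holonomy lies in $\SU(3)$. In the physics literature the relevant ODE on $S^3\times\R^4$ has been studied numerically and by series expansions \cite{MNa,CMR,GM}. Dualities such as that of \cite{LuM} produce non-compact solutions, with other asymptotics, from metrics with torus symmetry. We know of no existence theorem that is independent of symmetry.

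For $\alpha'\neq0$ the model is the Hull--Strominger system in dimension six, which can be solved near a Calabi--Yau metric \cite{LY,AGF,CPY}. In dimension seven the expansion in $\alpha'$ about a holonomy $\rmG_2$ metric has been studied formally \cite{BRW}. The compact solutions with torsion that we are aware of live on nilmanifolds, torus bundles, and homogeneous or $3$-Sasakian spaces, see \cite{FIUV,CGT,dOG,dBFM} and the survey \cite{FF2}. None of them is on a manifold with a holonomy $\rmG_2$ metric.

\smallskip
\textbf{Main results.} Both problems are reduced to a single elliptic equation, whose linear part is the Hodge Laplacian on $3$-forms.
\begin{itemize}
\item In Theorem \ref{thm:AC} we show that an asymptotically conical (AC) $\rmG_2$-manifold $M$ with link $\Sigma$ admits complete strong $\rmG_2T$-structures whose torsion restricts to any small class in the image of $H^3(M)\to H^3(\Sigma)$. If the class is non-zero then $\Hol(\nabla^T)=\rmG_2$, $\Hol(g_\vp)=\SO(7)$ and $\Ric^T\neq0$. No symmetry is assumed.

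\item In Theorem \ref{thm:sharp} we show that a non-zero class at infinity is also necessary for solutions of this type with torsion. Such solutions therefore exist if and only if $b_3(\Sigma)\neq0$.

\item In \S\ref{sec:examples} we obtain complete $\SU(2)^3$-invariant examples on $S^3\times\R^4$, and cohomogeneity one examples with a singular orbit on infinitely many simply connected manifolds. This answers the questions from \cite{FF1,FF2} recalled above.

\item In Theorem \ref{thm:het} we solve the heterotic $\rmG_2$ system for small $\alpha'$ near any compact torsion free $\rmG_2$-structure with a rigid instanton whose Chern--Weil form is exact. This is the $\rmG_2$ analogue of the theorem of Andreas and Garcia-Fernandez \cite{AGF}. In Theorem \ref{thm:joyce} we apply it, with abelian gauge group, to a Joyce manifold. The solutions have $\tau_0=0$, $T_\vp\neq0$ and $\Hol(\nabla^T)=\rmG_2$.
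\end{itemize}

The main difficulty is that the equation for $dT_\vp$ is not elliptic. We add two correction terms to it. The first is the multiple of $d(\tau_0\vp)$ used for flows in \cite{GMPS}, following Grigorian \cite{Gr}. The second is a gauge-fixing term in the spirit of \cite{BX}. The key step, Proposition \ref{prop:gauge}, shows that both terms vanish on every small solution of the corrected equation.

\section{Preliminaries}

\subsection{Background on \texorpdfstring{$\rmG_2$}{G2}-structures}

Our conventions are those of \cite{Br,FF1}. A $\rmG_2$-structure is a $3$-form which at each point can be written as
\begin{equation}\label{eq:model}
\vp=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
We put $\psi:=*_\vp\vp$ and identify vectors with $1$-forms. A $2$-tensor $A$ acts on forms by $A\diamond\chi:=\sum A_{ij}e^i\w(e_j\ip\chi)$. For a vector $v$ one has
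\begin{equation}\label{eq:alg}
*_\vp(v\w\vp)=-v\ip\psi,\quad (v\ip\psi)\w\vp=4*_\vp v,\quad (v\ip\vp)\w\psi=3*_\vp v,\quad (v\ip\vp)\diamond\vp=3\,v\ip\psi .
\end{equation}
A $2$-form $F$ lies in $\Lambda^2_{14}\cong\mathfrak g_2$ if and only if $F\w\psi=0$. Two such forms satisfy
\begin{equation}\label{eq:14}
F\w F'\w\vp=-\langle F,F'\rangle\,\vol_\vp .
\end{equation}
For a $4$-form $Z$ we define the $1$-form $[Z]_\vp$ by $\pi^4_7(Z)=[Z]_\vp\w\vp$. The first variations of $\vp$ and $\psi$ are related as follows: if $\dot\psi=4u\psi+v\w\vp-*_\vp\gamma$ with $\gamma\in\Lambda^3_{27}$, then
\begin{equation}\label{eq:var}
\dot\vp=3u\vp+*_\vp(v\w\vp)+\gamma=-*_\vp\dot\psi+7u\vp+2*_\vp(v\w\vp).
\end{equation}

The torsion forms are defined by $d\vp=\tau_0\psi+3\tau_1\w\vp+*_\vp\tau_3$ and $d\psi=4\tau_1\w\psi+\tau_2\w\vp$, and the Lee form is $\theta:=4\tau_1$.

\begin{definition}
We call $\vp$ a \textbf{$\rmG_2T$-structure} if $\tau_2=0$. Its characteristic connection $\nabla^T$ has torsion
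\begin{equation}\label{eq:T}
T_\vp=\tfrac76\tau_0\vp-*_\vp d\vp+*_\vp(\theta\w\vp),
\end{equation}
and $\vp$ is \textbf{strong} if $dT_\vp=0$.
\end{definition}

We shall use the following known facts.

\begin{proposition}\label{prop:known}
Let $\vp$ be a $\rmG_2T$-structure on a connected manifold.
\begin{enumerate}
\item One has $[dT_\vp]_\vp=-\frac7{12}d\tau_0$ \textup{\cite[Theorem 3.1]{FF1}}. In particular $\tau_0$ is constant if $\vp$ is strong.
\item If $\vp$ is strong, $\tau_0=0$ and $\theta=0$, then $\vp$ is torsion free \textup{\cite[Corollary 3.4]{FF1}}.
\item If $\vp$ is strong then $\Ric^T=-\nabla^T\theta$ \textup{\cite{IS}}. When $\theta=df$, the symmetric part of this identity is $\Ric(g_\vp)=\frac14T_\vp^2-\mathrm{Hess}f$, where $(T_\vp^2)_{ij}=T_{ikl}T_{jkl}$.
\end{enumerate}
\end{proposition}

Holonomy groups will be determined using the next observation.

\begin{lemma}\label{lem:hol}
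Let $\nabla^j$ be a sequence of connections on $TM$ converging in $C^1_{loc}$ to a connection with holonomy algebra $\mathfrak g_2$. For large $j$ the holonomy algebra of $\nabla^j$ has dimension at least $14$ and acts irreducibly.
\end{lemma}
\begin{proof}
By the Ambrose--Singer theorem, $\mathfrak g_2$ has a basis consisting of curvature endomorphisms of the limit, transported to a base point along $14$ paths. The corresponding endomorphisms for $\nabla^j$ converge to this basis, so they are eventually independent. If they preserved a proper subspace for infinitely many $j$, a limit of these subspaces would be $\mathfrak g_2$-invariant, which is impossible.
\end{proof}

\subsection{Background on asymptotically conical manifolds}

An \textbf{AC $\rmG_2$-manifold} is a complete connected manifold with a torsion free $\rmG_2$-structure $\vp_0$ which has the following form outside a compact set. It is diffeomorphic to $(R,\infty)\times\Sigma$, and $\vp_0-\vp_C=O(r^{-\eta})$ for some $\eta>0$. Here $\vp_C$ is the cone over a compact connected nearly K\"ahler $6$-manifold $\Sigma$. The notation $\chi=O(r^\lambda)$ always means $|\nabla^j\chi|\leq C_jr^{\lambda-j}$ for all $j\geq0$. We fix $\beta\in(0,1)$ and write $C^{k,\beta}_\lambda$ for the corresponding weighted H\"older spaces.

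We need two standard results of Lockhart--McOwen theory \cite{LM}; see \cite{Mar} for H\"older spaces and \cite{KL} for the $\rmG_2$ setting. Each holds for weights outside a discrete set of critical values.
\begin{enumerate}
\item[(L1)] For non-critical $\mu$, the Hodge Laplacian $\Delta:C^{k+2,\beta}_\mu\to C^{k,\beta}_{\mu-2}$ on $p$-forms is Fredholm. Its image is the $L^2$-annihilator of the finite-dimensional space of forms $\chi=O(r^{-5-\mu})$ with $\Delta\chi=0$.
\item[(L2)] Let $D_C=d+\delta_C$ on the cone. Suppose that $\chi=O(r^\lambda)$ and $D_C\chi=O(r^{\lambda'-1})$ on the end, with $\lambda'<\lambda$ non-critical. Then $\chi=\chi_0+O(r^{\lambda'})$ and $D_C\chi_0=0$, where $\chi_0$ is a finite sum of terms, each a power of $\log r$ times a homogeneous form with rate in $(\lambda',\lambda]$.
\end{enumerate}

\section{An elliptic form of the equation for \texorpdfstring{$dT_\vp$}{dT}}

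In this section $(M,\vp_0)$ is a connected torsion free $\rmG_2$-manifold which is either compact or AC. The symbols $*$, $\delta$, $\Delta$, $\nabla$ and all norms refer to its metric $g_0$. For a $1$-form $v$ we put $\curl v:=*(dv\w\psi_0)$. This operator is formally self-adjoint and satisfies $\delta\curl=0$.

\begin{lemma}\label{lem:id}
For every $1$-form $v$,
\begin{gather}
[\,d*(v\w\vp_0)\,]_{\vp_0}=\tfrac12\curl v,\label{eq:id1}\\
\delta(v\w\vp_0)=d(v\ip\vp_0)+(\delta v)\vp_0+*(\curl v\w\vp_0).\label{eq:id2}
\end{gather}
\end{lemma}
\begin{proof}
The forms $\cL_v\vp_0=d(v\ip\vp_0)=\nabla v\diamond\vp_0$ and $\cL_v\psi_0=-d*(v\w\vp_0)$ are related as $\dot\vp$ and $\dot\psi$ in \eqref{eq:var}. The trace part of $\nabla v$ gives $u=-\frac17\delta v$. By \eqref{eq:alg}, the $\Lambda^2_7$-part of $\nabla v$ is $\frac16\curl v\ip\vp_0$, and it contributes $-\frac12*(\curl v\w\vp_0)$ to $\cL_v\vp_0$. Hence $[\cL_v\psi_0]_{\vp_0}=-\frac12\curl v$, which is \eqref{eq:id1}. Since $\delta=*d*$ on $4$-forms, we have $\delta(v\w\vp_0)=-*\cL_v\psi_0$, and \eqref{eq:id2} follows from \eqref{eq:var}.
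\end{proof}

Let $\xi$ be a $4$-form with $|\xi|$ small. There is a unique $\rmG_2$-structure $\tilde\vp$ near $\vp_0$ whose dual $4$-form is $\psi_0+\xi$. We set
\begin{equation}\label{eq:ansatz}
f:=\langle\xi,\psi_0\rangle,\qquad \vp=\vp_\xi:=e^{3f/4}\tilde\vp,\qquad X:=[\xi]_{\vp_0},\qquad Y:=\curl X .
\end{equation}
Then $*_\vp\vp=e^f(\psi_0+\xi)$. Thus, if $\xi$ is closed, $\vp_\xi$ is a $\rmG_2T$-structure with Lee form $df$, and \eqref{eq:T} becomes
\begin{equation}\label{eq:Tf}
T_\vp=\tfrac76\tau_0\vp-e^f*_\vp d(e^{-f}\vp).
\end{equation}
For $\xi$ not closed we take \eqref{eq:Tf} as the definition of $T_\vp$. Let $\bar\tau_0$ be the $g_0$-average of $\tau_0$ if $M$ is compact, and let $\bar\tau_0:=0$ if $M$ is AC. We define the $3$-form
\begin{equation}\label{eq:F}
\boxed{\ \cF(\xi):=T_\vp+\tfrac73(\tau_0-\bar\tau_0)\vp+2*(Y\w\vp_0)+2\,d(X\ip\vp_0).\ }
\end{equation}

\begin{lemma}\label{lem:lin}
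We have $\cF(\xi)=\delta\xi+Q(\xi)$, where
\[
Q(\xi)=q(\xi)\cdot\nabla\xi-\tfrac73\bar\tau_0\vp_\xi .
\]
Here $q$ is a universal smooth tensor-valued function of $\xi$ with $q(0)=0$, and $\bar\tau_0$ vanishes to second order at $\xi=0$.
\end{lemma}
\begin{proof}
As $\vp_0$ is parallel, both $T_\vp$ and $\tau_0\vp$ are linear in $\nabla\xi$, with coefficients that are universal smooth functions of $\xi$. So it suffices to compute the derivative at $\xi=0$, which we denote by a dot.

Write $\xi=4u\psi_0+X\w\vp_0-*\gamma$, so that $f=28u$. Since $e^{-f}\vp=e^{-f/4}\tilde\vp$, equation \eqref{eq:var} gives
\[
(e^{-f}\vp)^{\displaystyle\cdot}=-*\xi+2*(X\w\vp_0).
\]
Next, \eqref{eq:alg} gives $\dot\vp\w\vp_0=-4*X$. From $7\tau_0=*_\vp(d\vp\w\vp)$ we obtain $\dot\tau_0=\frac47\delta X$, which has average zero if $M$ is compact. Finally, by \eqref{eq:Tf} and \eqref{eq:id2},
\begin{align*}
\dot T&=\tfrac23(\delta X)\vp_0+\delta\xi-2\delta(X\w\vp_0)\\
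&=\delta\xi-\tfrac73\dot\tau_0\vp_0-2*(Y\w\vp_0)-2\,d(X\ip\vp_0).
\end{align*}
Comparing with \eqref{eq:F} we get $\dot\cF=\delta\xi$.
\end{proof}

The last term of \eqref{eq:F} is exact, so it does not affect $d\cF$. The two terms before it are removed by the following result.

\begin{proposition}\label{prop:gauge}
There is a universal constant $\ep_0>0$ with the following property. Let $\xi$ be a smooth closed $4$-form with $|\xi|\leq\ep_0$. In the AC case assume also that $\xi=O(r^{-2+\ep})$ with $\ep<\frac12$. If $[d\cF(\xi)]_{\vp_\xi}=0$, then $Y=0$ and $\tau_0=\bar\tau_0$. Consequently
\[
T_\vp=\cF(\xi)-2\,d(X\ip\vp_0)\qquad\text{and}\qquad dT_\vp=d\cF(\xi).
\]
\end{proposition}
\begin{proof}
Put $w:=\tau_0-\bar\tau_0$. We apply $[\,\cdot\,]_\vp$ to each term of $d\cF(\xi)$. By Proposition \ref{prop:known}, $[dT_\vp]_\vp=-\frac7{12}dw$. Since $\tau_1=\frac14df$, we have $[d(w\vp)]_\vp=dw+\frac34w\,df$. By \eqref{eq:id1}, $[2d*(Y\w\vp_0)]_\vp$ differs from $\curl Y$ by a term bounded by $C|\xi||\nabla Y|$. The hypothesis therefore gives
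\[
\big|\tfrac74(dw+w\,df)+\curl Y\big|\leq C|\xi||\nabla Y| .
\]
Set $p:=\frac74e^fw$. Multiplying by $e^f$ and using $|f|\leq\sqrt7|\xi|$, we find
\begin{equation}\label{eq:dirac}
|dp+\curl Y|\leq C'|\xi||\nabla Y|
\end{equation}
with $C'$ universal.

We now integrate by parts. In the AC case $p$ and $Y$ are $O(r^{-3+\ep})$. So their derivatives lie in $L^2$, and all boundary terms on $\{r=R\}$ are $O(R^{-1+2\ep})$ and tend to zero.

First, $dp$ and $\curl Y$ are $L^2$-orthogonal because $\delta\curl=0$. Secondly, $\int dY\w dY\w\vp_0=0$ says that $2\|\pi_7dY\|^2=\|\pi_{14}dY\|^2$. Hence $\|\curl Y\|^2=3\|\pi_7dY\|^2=\|dY\|^2$. Thirdly, $g_0$ is Ricci flat and $\delta Y=\delta\curl X=0$, so the Bochner formula gives $\|dY\|=\|\nabla Y\|$. Thus \eqref{eq:dirac} implies
\[
\|dp\|^2+\|\nabla Y\|^2\leq (C'\ep_0)^2\|\nabla Y\|^2 .
\]
If $C'\ep_0<1$, then $Y$ is parallel and $p$ is constant.

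In the AC case both decay, so both vanish. In the compact case $\|Y\|^2=\langle X,\curl Y\rangle_{L^2}=0$. Moreover $w=\frac47e^{-f}p$ has average zero, which forces $p=0$.
\end{proof}

\section{Complete strong \texorpdfstring{$\rmG_2T$}{G2T}-structures}

Throughout this section $(M,\vp_0)$ is an AC $\rmG_2$-manifold with link $\Sigma$. We denote by $V$ the image of the restriction map $H^3(M,\R)\to H^3(\Sigma,\R)$. By Poincar\'e--Lefschetz duality, $\dim V=\frac12b_3(\Sigma)$.

\subsection{Existence}

\begin{theorem}\label{thm:AC}
Let $\ep\in(0,\frac12)$, and let $G$ be a compact connected group of automorphisms of $\vp_0$, possibly trivial. There is a family $\vp_\nu$ of complete $G$-invariant strong $\rmG_2T$-structures on $M$, defined for $\nu$ near $0\in V$ and equal to $\vp_0$ at $\nu=0$, such that:
\begin{enumerate}
\item $\vp_\nu-\vp_0=O(r^{-2+\ep})$, and $\vp_\nu-\vp_0\in C^{3,\beta}_{-2+\ep}$ depends smoothly on $\nu$;
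\item $\tau_0=0$ and $\theta=df$ with $f=O(r^{-2+\ep})$;
\item the class of $T_{\vp_\nu}$ restricts to $\nu$ on $\Sigma$;
\item if $\nu\neq0$, then $\Ric^T\neq0$, $\Hol(\nabla^T)=\rmG_2$ and $\Hol(g_{\vp_\nu})=\SO(7)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The linear problem.} Decreasing $\ep$ if necessary, we may assume that $-1+\ep$ is non-critical. Let $\cH$ be the space of $3$-forms $k=O(r^{-4-\ep})$ with $\Delta k=0$. The decay allows integration by parts, so every $k\in\cH$ is closed. The $L^2$ product is non-degenerate on $\cH$, and $\cH\subset C^{2,\beta}_{-3+\ep}$. By (L1), the map
\[
C^{4,\beta}_{-1+\ep}(\Lambda^3)\oplus\cH\longrightarrow C^{2,\beta}_{-3+\ep}(\Lambda^3),\qquad(\zeta,k)\longmapsto\Delta\zeta+k,
\]
is therefore surjective with finite-dimensional kernel. Averaging a preimage shows that the same is true on $G$-invariant forms, with which we work from now on. We restrict the map to a closed complement of its kernel, on which it is an isomorphism.

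\emph{The non-linear problem.} Every class in $H^3(M,\R)$ has a representative which on the end is pulled back from $\Sigma$, and is hence $O(r^{-3})$. Averaging over the connected group $G$ changes neither the class nor the decay. So we can choose closed invariant $3$-forms $h_\nu=O(r^{-3})$, linear in $\nu\in V$, with $[h_\nu]|_\Sigma=\nu$. Consider the equation
\begin{equation}\label{eq:AC}
\Delta\zeta+k+Q(d\zeta)=h_\nu .
\end{equation}
By Lemma \ref{lem:lin}, $\zeta\mapsto Q(d\zeta)$ is a smooth map from a neighbourhood of $0$ in $C^{4,\beta}_{-1+\ep}$ to $C^{2,\beta}_{-5+2\ep}\subset C^{2,\beta}_{-3+\ep}$. It has zero derivative at $0$ and preserves invariance. The inverse function theorem gives a small solution $(\zeta,k)$ depending smoothly on $\nu$.

Equation \eqref{eq:AC} is a quasilinear second order system for $\zeta$, and it is elliptic because $|d\zeta|$ is small. Schauder estimates on compact sets and on rescaled annuli show that $\zeta$ is smooth and that $\zeta=O(r^{-1+\ep})$.

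\emph{The solution is strong.} Let $\xi:=d\zeta$ and $\vp_\nu:=\vp_\xi$. Its metric is uniformly equivalent to $g_0$, so it is complete. By Lemma \ref{lem:lin} and \eqref{eq:AC},
\[
\cF(\xi)=\delta d\zeta+Q(\xi)=h_\nu-k-d\delta\zeta
\]
is closed. Proposition \ref{prop:gauge} then gives $\tau_0=0$ and
\[
T_{\vp_\nu}=h_\nu-k-d(\delta\zeta+2X\ip\vp_0).
\]
In particular $T_{\vp_\nu}$ is closed. The periods of $k$ over $3$-cycles in $\{r\}\times\Sigma$ are independent of $r$ and are $O(r^{-1-\ep})$, so they vanish. This proves 1, 2 and 3.

\emph{Curvature and holonomy.} Let $\nu\neq0$, so that $T_{\vp_\nu}\neq0$. If $\Ric^T=0$, then $\theta$ is $\nabla^T$-parallel by Proposition \ref{prop:known}. As $\theta$ decays it vanishes, and the same proposition shows that $\vp_\nu$ is torsion free. This is a contradiction.

Since $b_3(\Sigma)\neq0$, the link is not covered by the round sphere, and the cone has holonomy algebra $\mathfrak g_2$ \cite{Bar}. Rescalings of $g_0$ converge to the cone, so $g_0$ has holonomy algebra $\mathfrak g_2$ by Lemma \ref{lem:hol}. As $\nu\to0$, both $\nabla^T$ and the Levi-Civita connection of $g_{\vp_\nu}$ converge in $C^1_{loc}$ to $\nabla$. Lemma \ref{lem:hol} now gives $\Hol(\nabla^T)=\rmG_2$ for small $\nu$.

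The lemma also shows that the Riemannian holonomy algebra is an irreducible subalgebra of $\mathfrak{so}(7)$ of dimension at least $14$. It is thus $\mathfrak{so}(7)$ or a conjugate of $\mathfrak g_2$. In the second case $g_{\vp_\nu}$ is Ricci flat, so $\mathrm{Hess}f=\frac14T^2_{\vp_\nu}\geq0$. A bounded convex function on a complete manifold is constant, so $T_{\vp_\nu}=0$, which is again a contradiction.
\end{proof}

\begin{remark}
Replacing $\vp$ by $s^3\vp$ replaces $T_\vp$ by $s^2T_\vp$. Hence \emph{every} class in $V$ is the class at infinity of a complete strong $\rmG_2T$-structure, close to $s^3\vp_0$ for $s$ large. For $\nu\neq0$ the rate cannot be improved below $-2$, because $T_\vp$ has non-zero periods. By Proposition \ref{prop:known}, all these structures are steady gradient generalised Ricci solitons.
\end{remark}

\subsection{Necessity of the class at infinity}

On a compact manifold, a strong $\rmG_2T$-structure with $\tau_0=0$ and exact Lee form is torsion free. This is the no-go theorem of \cite{MNu}, see also \cite{GMPS}. The next result shows that on an AC manifold the class at infinity is the only way around it. No smallness is assumed.

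\begin{theorem}\label{thm:sharp}
Let $\ep\in(0,\frac12)$ be such that $\ep(1+\ep)$ is less than the first positive eigenvalue of the Laplacian on $3$-forms of $\Sigma$. Let $\vp$ be a strong $\rmG_2T$-structure on $M$ with $\vp-\vp_0=O(r^{-2+\ep})$ and $\theta=df$, where $f=O(r^{-2+\ep})$. If $[T_\vp]|_\Sigma=0$, then $\vp$ is torsion free.
\end{theorem}

\begin{proof}
Write $T=T_\vp=O(r^{-3+\ep})$. The constant $\tau_0$ decays, so it is zero, and \eqref{eq:Tf} gives
\begin{equation}\label{eq:cal}
e^{-f}*_\vp T=-d(e^{-f}\vp).
\end{equation}
Thus $dT=0$ and $d(e^{-f}*_\vp T)=0$. It follows that there is $\eta'>0$ such that, for any $\lambda$, the estimate $T=O(r^\lambda)$ implies $D_CT=O(r^{\lambda-1-\eta'})$.

We first improve the decay of $T$. A homogeneous $3$-form $r^{\mu+2}dr\w a+r^{\mu+3}b$ of rate $\mu$ is closed and co-closed on the cone if and only if, on $\Sigma$,
\[
da=(\mu+3)b,\qquad db=0,\qquad\delta a=0,\qquad\delta b=(\mu+4)a .
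\]
These equations imply $(\mu+3)\|b\|^2=(\mu+4)\|a\|^2$ and $\Delta b=(\mu+3)(\mu+4)b$. So for $\mu\in(-4,-3+\ep]$ a non-zero solution has $\mu=-3$, $a=0$ and $b$ harmonic.

Now suppose that $T=O(r^\lambda)$ with $-4<\lambda\leq-3+\ep$. Apply (L2) with a non-critical $\lambda'>-4$ such that $\lambda-\eta'\leq\lambda'<\lambda$. As $T$ is a $3$-form, so is its leading part $\chi_0$, which is therefore closed and co-closed on the cone. For each rate occurring in $\chi_0$, the coefficient of the highest power of $\log r$ is a homogeneous solution. Hence only the rate $-3$ can occur, with a harmonic form $b$ on $\Sigma$ as this coefficient. The periods of $T$ over $\{r\}\times\Sigma$ are zero, so $[b]=0$ and $b=0$. Thus $\chi_0=0$ and $T=O(r^{\lambda'})$. After finitely many such steps we reach $T=O(r^{-15/4})$.

Radial integration from infinity gives $T=dB$ on the end, with $B=O(r^{-11/4})$. Using \eqref{eq:cal} and Stokes' theorem twice,
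\[
\int_{r\leq R}e^{-f}T\w*_\vp T=\int_{r=R}dB\w e^{-f}\vp=\int_{r=R}e^{-f}B\w*_\vp T=O(R^{-1/2}).
\]
Therefore $T=0$.
\end{proof}

\subsection{Examples with a singular orbit}\label{sec:examples}

\begin{example}[The spinor bundle of $S^3$]
The Bryant--Salamon metric on $S^3\times\R^4$ is AC and $\SU(2)^3$-invariant, with link $S^3\times S^3$ \cite{BS}. Here $V\cong H^3(S^3\times\R^4,\R)\cong\R$. Theorem \ref{thm:AC} gives a one-parameter family of complete $\SU(2)^3$-invariant strong $\rmG_2T$-structures. They have cohomogeneity one, with singular orbit $S^3$. For $\nu\neq0$ they satisfy $\Hol(\nabla^T)=\rmG_2$ and $[T_\vp]\neq0$.
\end{example}

\begin{remark}
This is consistent with the computation in \cite[\S7.3]{FF1}, which finds no complete solution with torsion on this manifold. The diagonal ansatz used there is not the most general $\SU(2)^3$-invariant one. The involution exchanging the two factors of $S^3\times S^3$ sends each $3$-form $\vp$ of that ansatz to $-\vp$, and so it preserves $T_\vp$. It reverses the orientation of the zero section, so $[T_\vp]=0$ for all those structures. The non-diagonal family above is the one expected from the numerical work in \cite{CMR,GM}.
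\end{remark}

\begin{example}[Infinitely many manifolds]
For coprime positive integers $m,n$, Foscolo, Haskins and Nordstr\"om \cite{FHN} constructed an $\SU(2)^2\times\mathrm U(1)$-invariant AC $\rmG_2$-metric of cohomogeneity one on a simply connected manifold $M_{m,n}$. It has a singular orbit, and its link is $(S^3\times S^3)/\mathbb Z_{2(m+n)}$, which has $b_3=2$. Each $M_{m,n}$ therefore carries a one-parameter family of complete strong $\rmG_2T$-structures with the same symmetry, with $\Hol(\nabla^T)=\rmG_2$ for $\nu\neq0$. The fundamental group at infinity distinguishes infinitely many of these manifolds.
\end{example}

\begin{example}[The other Bryant--Salamon manifolds]
The links of $\Lambda^2_-S^4$ and $\Lambda^2_-\C\mathbb P^2$ have $b_3=0$. On these two manifolds every solution satisfying the asymptotic hypotheses of Theorem \ref{thm:sharp} is torsion free, whatever its symmetry.
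\end{example}

\textbf{Future question:} Theorem \ref{thm:AC} is perturbative in $\nu$, and it would be interesting to continue the families as far as they go. On $S^3\times\R^4$ one expects to reach the solution of \cite{MNa} in the limit. Our results do not address the classification of compact characteristic Ricci-flat strong $\rmG_2T$-manifolds asked for in \cite{FF2}.

\section{Compact solutions of the heterotic \texorpdfstring{$\rmG_2$}{G2} system}

We use the formulation of \cite{CGT,dS}. Let $K$ be a compact Lie group and let $c$ be a non-degenerate invariant symmetric bilinear form on its Lie algebra, of any signature. Let $P\to M$ be a principal $K$-bundle.

\begin{definition}
A $\rmG_2$-structure $\vp$ and a connection $A$ on $P$ solve the \textbf{heterotic $\rmG_2$ system} at scale $\alpha'$ if, for some function $f$,
\begin{equation}\label{eq:het}
d(e^{-f}*_\vp\vp)=0,\qquad F_A\w*_\vp\vp=0,\qquad dT_\vp=\alpha'\,c(F_A\w F_A).
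\end{equation}
\end{definition}

For such a solution $\tau_0$ is constant \cite{dS}. The corresponding three-dimensional spacetime is Minkowski if $\tau_0=0$ and anti-de Sitter otherwise.

\subsection{Existence near a torsion free structure}

Let $A_0$ be a $\rmG_2$-instanton for a torsion free structure $\vp_0$ on a compact connected manifold, with curvature $F_0$. We call $A_0$ \textbf{rigid} if every $a\in\Omega^1(\mathrm{ad}P)$ with $d_{A_0}a\w\psi_0=0$ is $d_{A_0}$-exact. Reducible connections are allowed. If $K$ is a torus and $b_1(M)=0$, every instanton is rigid. Indeed, \eqref{eq:14} then gives $\|da\|^2=-\int da\w da\w\vp_0=0$ for each component of $a$.

\begin{theorem}\label{thm:het}
Suppose that $A_0$ is rigid and that $c(F_0\w F_0)$ is exact. For all sufficiently small $\alpha'$ there is a smooth solution $(\vp,A)$ of \eqref{eq:het} with $[e^{-f}*_\vp\vp]=[\psi_0]$, which converges to $(\vp_0,A_0)$ in $C^{3,\beta}$ as $\alpha'\to0$. Moreover:
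\begin{enumerate}
\item if $c(F_0\w F_0)$ is not identically zero and $\alpha'\neq0$, then $T_\vp\neq0$;
\item if $\Hol(g_0)=\rmG_2$, then $\Hol(\nabla^T)=\rmG_2$;
\item if $K$ is a torus and $M$ has an involution $\iota$ with $\iota^*\vp_0=-\vp_0$ and $\iota^*F_0=F_0$, then $\tau_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The instanton.} We first follow the instanton as the $4$-form varies, by the usual monopole device, cf. \cite{Wal}. Norms and adjoints are taken using an auxiliary positive definite invariant form on the Lie algebra. For $s\in\Omega^0(\mathrm{ad}P)$ and $A=A_0+a$, consider
\begin{equation}\label{eq:mono}
d_{A_0}^*a=0,\qquad d_As+*\big(F_A\w(\psi_0+\xi)\big)=0 .
\end{equation}
At $(s,a,\xi)=0$ the linearisation in $(s,a)$ is elliptic and self-adjoint. Let $(s,a)$ lie in its kernel. Applying $d_{A_0}^*$ to the second equation gives $d_{A_0}s=0$, and then $a=0$ by rigidity. So the kernel consists of the parallel sections $s$.

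We take $s$ orthogonal to the parallel sections, and note that $d_{A_0}^*a$ is always orthogonal to them. The implicit function theorem then solves \eqref{eq:mono} for $(s,a)\in C^{4,\beta}$ as a smooth function of small $\xi\in C^{3,\beta}$. If $\xi$ is closed, the Bianchi identity gives $d_A^*d_As=0$. Hence $d_As=0$, and $A=A(\xi)$ is an instanton for $\vp_\xi$.

Choose a smooth $3$-form $C_0$ with $dC_0=c(F_0\w F_0)$. Then $c(F_A\w F_A)=dC(\xi)$, where
\[
C(\xi):=C_0+2c(a\w F_0)+c(a\w d_{A_0}a)+\tfrac13c(a\w[a\w a]).
\]

\emph{The $\rmG_2$-structure.} Let $\cH$ be the space of harmonic $3$-forms. We seek $k\in\cH$ and a $3$-form $\zeta\in C^{4,\beta}$ orthogonal to $\cH$ such that
\begin{equation}\label{eq:cpt}
\Delta\zeta+k+Q(d\zeta)=\alpha'C(d\zeta).
\end{equation}
By Hodge theory and Lemma \ref{lem:lin}, the derivative in $(\zeta,k)$ at $(\zeta,k,\alpha')=0$ is an isomorphism onto $C^{2,\beta}$. So there is a unique small solution for small $\alpha'$. Elliptic regularity, applied alternately to \eqref{eq:mono} and \eqref{eq:cpt}, shows that it is smooth. With $\xi=d\zeta$ we obtain $\cF(\xi)=\alpha'C(\xi)-k-d\delta\zeta$, and hence
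\[
d\cF(\xi)=\alpha'c(F_A\w F_A).
\]

It remains to check the hypothesis of Proposition \ref{prop:gauge}. Write $\vp=\vp_\xi$ and $\psi=*_\vp\vp$. Contract the $8$-form $c(F_A\w F_A)\w\psi=0$ with a vector $v$. Since $F_A\w\psi=0$, we find $c(F_A\w F_A)\w(v\ip\psi)=0$. By \eqref{eq:alg} this says that $[c(F_A\w F_A)]_\vp=0$. Thus $\tau_0=\bar\tau_0$ and $dT_\vp=\alpha'c(F_A\w F_A)$, and $(\vp,A)$ solves \eqref{eq:het}.

\emph{The additional statements.} Statement 1 holds because $dT_\vp/\alpha'$ converges to $c(F_0\w F_0)$. Statement 2 follows from Lemma \ref{lem:hol}.

For 3, note that $\iota$ is an orientation reversing isometry of $g_0$ which preserves $\psi_0$. Let $\xi$ be $\iota$-invariant. Then $\vp_\xi$, $\tau_0$ and $X$ change sign under $\iota^*$, while $f$, $T_\vp$ and $Y$ are invariant. So $\cF(\xi)$ and $Q(\xi)$ are invariant.

As $K$ is abelian, \eqref{eq:mono} depends on $A_0$ only through $F_0$. It is preserved by $(s,a)\mapsto(-\iota^*s,\iota^*a)$, so $a(\xi)$ is invariant by uniqueness. If we choose $C_0$ invariant, then $C(\xi)$ is invariant too. We may therefore solve \eqref{eq:cpt} within the space of invariant forms. The constant $\tau_0$ then changes sign under $\iota^*$, so it is zero.
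\end{proof}

\begin{remark}
The use of a parity symmetry to rule out a cosmological constant is familiar in physics, cf. \cite{BRW}. The instanton condition enters the proof only to make the $\Lambda^4_7$-component of the right hand side vanish.
\end{remark}

\subsection{Minkowski solutions on a Joyce manifold}

We recall the example of \cite[\S12.2]{Joyce}. Equip $T^7=\R^7/\mathbb Z^7$ with the constant form \eqref{eq:model}, and let $\Gamma\cong\mathbb Z_2^3$ be generated by
\begin{align*}
\sigma_1(x)&=(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
\sigma_2(x)&=(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
\sigma_3(x)&=(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7).
\end{align*}
The singular set of $T^7/\Gamma$ consists of twelve disjoint $3$-tori, near which the orbifold is $T^3\times\C^2/\{\pm1\}$. Gluing in Eguchi--Hanson spaces produces a simply connected manifold $M$ with metrics of holonomy $\rmG_2$. The Poincar\'e duals $y_1,\dots,y_{12}$ of the exceptional submanifolds $T^3\times\C\mathbb P^1$ are integral classes forming a basis of $H^2(M,\R)$.

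\begin{theorem}\label{thm:joyce}
Let $K=\mathrm U(1)^2$, with $c$ of signature $(1,1)$ given by $c(F\w F)=F^1\w F^2$ for $F=(F^1,F^2)$. There is a principal $K$-bundle over the Joyce manifold $M$ such that, for all small $\alpha'\neq0$, the system \eqref{eq:het} has a solution with
\[
\tau_0=0,\qquad T_\vp\neq0,\qquad\Hol(\nabla^T)=\rmG_2 .
\]
\end{theorem}

\begin{proof}
\emph{The involution.} The map $\iota(x)=(-x_1,-x_2,-x_3,x_4,x_5,x_6,x_7)$ commutes with $\Gamma$ and reverses the sign of \eqref{eq:model}. It maps each fixed torus of each $\sigma_j$ to itself. On the normal space it acts trivially for $j=1$. For $j=2,3$ it acts as $(z_1,z_2)\mapsto(-z_1,z_2)$, for the complex structure given by cross product with $\partial_{x_1}$ and $\partial_{x_2}$ respectively.

We use these complex structures, and any one for $j=1$, to perform the blow-ups. Then $\iota$ lifts to $M$ and acts on each Eguchi--Hanson factor by a holomorphic isometry. In particular it preserves the co-orientation of each exceptional submanifold, so $\iota^*y_i=y_i$. Carrying out Joyce's gluing and perturbation equivariantly, as in \cite[\S12.6]{Joyce}, gives a torsion free $\vp_0$ with holonomy $\rmG_2$ and $\iota^*\vp_0=-\vp_0$.

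\emph{The bundle.} Let $F_i$ be the harmonic representative of $y_i$. It is $\iota$-invariant, and it lies in $\Lambda^2_{14}$ because $b_1(M)=0$. The exceptional submanifolds are disjoint, so $F_i\w F_j$ is exact for $i\neq j$. We claim that at least one of these products is not identically zero.

The forms $F_i$ are real analytic, so there is a point where none of them vanishes. Suppose that $F_i\w F_j=0$ at this point for all $i\neq j$. By \eqref{eq:14} the $F_i$ are then mutually orthogonal there. Hence the kernel of the map $F_1\w\cdot:\Lambda^2\to\Lambda^4$ has dimension at least $11$. But $F_1\w F_1\neq0$ by \eqref{eq:14}, so $F_1$ has rank $4$ or $6$, and this kernel has dimension $5$ or $0$ accordingly. This proves the claim.

Fix $i\neq j$ with $F_i\w F_j\not\equiv0$. Let $P$ be the $\mathrm U(1)^2$-bundle with Chern classes $(y_i,y_j)$, and let $A_0$ be a connection with curvature $2\pi(F_i,F_j)$. It is a rigid instanton, and all the hypotheses of Theorem \ref{thm:het}, including those of 1, 2 and 3, are satisfied.
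\end{proof}

\textbf{Future question:} In the physics literature one often takes $K=K'\times\SO(7)$, with the second factor acting on the frame bundle of $M$. Theorem \ref{thm:het} covers this case whenever both instantons are rigid, but we have not constructed such an example. It would be particularly interesting to treat the Levi-Civita connection, which is in general not rigid.

\end{document}
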